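\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}

\title[Graphs Containing All Planar Graphs]{Optimal Expansion and Unavoidable Subdivisions in Graphs Containing All Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a countable graph that contains every countable planar graph. Huynh, Mohar, \v{S}\'amal, Thomassen and Wood proved that $U$ has an infinite complete minor and contains a subdivision of every finite complete graph. They also showed that $U$ can have linear expansion. We prove that $U$ cannot have sublinear expansion. More precisely, $K_t$ is a minor of $U$ at depth $O(t)$ whenever $U$ has polynomial expansion, and at depth $O(t\log\log t)$ in every case. The same proof shows that a graph of polynomial order containing all $n$-vertex planar graphs has a complete minor of order $\Omega(\sqrt{n/\log n})$.

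We also prove that $U$ contains a subdivision of every countable graph with at most two vertices of infinite degree, even if $U$ is only assumed to contain subdivisions of the planar graphs. The number two is best possible.

Finally, we answer a question of Huynh et al.\ by showing that their graph containing all $K_t$-minor-free graphs and no subdivision of $K_{\aleph_0}$ has $O(\sqrt n)$ separators.
\end{abstract}

\maketitle

\section{Introduction}

Planar graphs\footnote{All graphs are simple and countable, and logarithms are binary. A graph \emph{contains} $H$ if it has a subgraph isomorphic to $H$.} are sparse in many senses. They exclude $K_5$ as a minor, all their finite minors have average degree less than 6, and their finite subgraphs have small separators~\cite{LT79}. A single graph that contains all of them must give up some of this sparsity. This paper measures how much.

\subsection{Containing Every Planar Graph}

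Answering a question of Ulam, Pach~\cite{Pach} showed that a graph containing all planar graphs is not itself planar. Huynh, Mohar, \v{S}\'amal, Thomassen and Wood proved much more.

\begin{thm}[\cite{HMSTW}]\label{Old}
Every graph that contains all planar graphs has a $K_{\aleph_0}$ minor, and contains a subdivision of $K_t$ for each $t\in\NN$.
\end{thm}

They proposed four properties that such a graph $U$ might nevertheless have:
\begin{enumerate}[(K1)]
\item bounded degeneracy;
\item balanced separators of order $O(\sqrt n)$ in all $n$-vertex subgraphs;
\item bounded $r$-colouring number for each $r$;
\item no subdivision of $K_{\aleph_0}$.
\end{enumerate}
They gave one construction satisfying (K1), (K2) and (K3), and another satisfying (K1), (K3) and (K4). We strengthen Theorem~\ref{Old} in two directions, and show that all four properties can hold together.

\subsection{Shallow Minors}

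A minor is \emph{$r$-shallow} if its branch sets have radius at most $r$. Let $\nabla_r(U)$ be the supremum of the average degrees of the finite $r$-shallow minors of $U$; see \cite{Sparsity}. The \emph{expansion} of $U$ is \emph{polynomial}, \emph{linear} or \emph{sublinear} if $\nabla_r(U)$ is at most $r^{O(1)}$, $O(r)$ or $o(r)$, respectively, as $r\to\infty$.

Both constructions in \cite{HMSTW} have linear expansion. In the other direction, Theorem~\ref{Old} implies that $\nabla_r(U)\to\infty$, but it gives no rate. So it leaves the following question open.

\emph{How slowly can the expansion of a graph containing all planar graphs grow?}

Our main result shows that linear expansion is optimal.

\begin{thm}\label{Shallow}
Let $U$ contain every planar graph of maximum degree at most $16$. Then $U$ does not have sublinear expansion. Moreover, for every $t\geq4$:
\begin{enumerate}[(a)]
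\item if $U$ has polynomial expansion, then $K_t$ is a $(c_Ut)$-shallow minor of $U$, where $c_U$ depends only on $U$;
\item in every case, $K_t$ is a $(ct\log\log t)$-shallow minor of $U$, where $c$ is an absolute constant.
\end{enumerate}
\end{thm}

The depth in (a) is best possible up to the constant, since in a graph of linear expansion every model of $K_t$ has depth $\Omega(t)$. The proof is a finite counting argument, and it also gives the following.

\begin{thm}\label{Finite}
There is a constant $c>0$ such that, whenever $t\geq4$ and $t^2\log t\leq cn$, every $K_t$-minor-free graph that contains all $n$-vertex planar graphs has at least $2^{cn/(t\log t)}$ vertices.
\end{thm}

Thus a graph of order $n^{O(1)}$ containing all $n$-vertex planar graphs has a complete minor of order $\Omega(\sqrt{n/\log n})$. The exponent $\frac12$ is correct, since Esperet, Joret and Morin~\cite{EJM} constructed such a graph with $n^{1+o(1)}$ edges.

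\subsection{Subdivisions}

The two conclusions of Theorem~\ref{Old} have a common strengthening, which holds under a weaker hypothesis.

\begin{thm}\label{Subdiv}
If a graph contains a subdivision of every planar graph, then it contains a subdivision of every graph with at most two vertices of infinite degree. On the other hand, there is a graph $H_3$ with three vertices of infinite degree, and a graph that contains every planar graph but no subdivision of $H_3$.
\end{thm}

In particular, every locally finite graph is forced as a subdivision. This implies Theorem~\ref{Old}, since $K_{\aleph_0}$ is a minor of a graph of maximum degree 3.

\subsection{Separators}

For each $t\geq3$, Huynh et al.~\cite[Theorem~6.7]{HMSTW} constructed a graph $U_t$ that contains all $K_t$-minor-free graphs as induced subgraphs, has linear expansion, and satisfies (K1), (K3) and (K4). They noted that it has separators of order $O(n^{3/4}\log n)$, and left open whether it satisfies (K2). It does.

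\begin{thm}\label{Sep}
Every $n$-vertex subgraph $G$ of $U_t$ has a set $S$ of at most $2(t-1)\sqrt{(t-2)n}$ vertices such that each component of $G-S$ has at most $n/2$ vertices.
\end{thm}

So $U_5$ contains every planar graph as an induced subgraph and satisfies (K1)--(K4). By Theorem~\ref{Shallow}, $\nabla_r(U_5)=\Theta(r)$.

\subsection{Related work}

Lehner~\cite{Lehner} proved that Theorem~\ref{Old} remains true for graphs containing a subdivision of every planar graph. Krill~\cite{Krill} also showed that no such graph is planar. Theorem~\ref{Subdiv} has Lehner's hypothesis and a stronger conclusion.

Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek~\cite{BEGHRW} proved a finite version of Theorem~\ref{Old}: for some polynomial $p$, a $K_t$-minor-free graph containing all $n$-vertex planar graphs has $2^{\Omega(n/p(t))}$ vertices. Theorem~\ref{Finite} gives an almost linear dependence on $t$, in almost the whole range where a superpolynomial bound is possible.

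As in \cite{HMSTW,BEGHRW}, we compare embeddings of many graphs obtained by filling the faces of a grid. The use of VC-dimension in this setting is due to Bastide et al. Both papers add jumps to one planar subgraph, whereas our branch sets may be assembled from many different embeddings. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

Here we fix terminology and state three known results that are used in Section~\ref{SecShallow}.

\subsection{Definitions}

See \cite{Diestel} for undefined terms. Let $[n]:=\{1,\dots,n\}$. An \emph{embedding} of $G$ in $U$ is an injective map $V(G)\to V(U)$ that sends edges to edges. A \emph{model} of $H$ in $U$ consists of disjoint connected subgraphs $(X_v:v\in V(H))$, called \emph{branch sets}, such that $X_v$ and $X_w$ are adjacent whenever $vw\in E(H)$. Its \emph{depth} is the maximum radius of a branch set. A \emph{ray} is a 1-way infinite path. A \emph{face} of a grid always means a bounded face.

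A \emph{cross} on a 4-cycle $abcd$ is a pair of disjoint paths, one from $a$ to $c$ and one from $b$ to $d$. In the union of a 4-cycle and a cross on it, each of the three pairings of $a,b,c,d$ is realised by two disjoint paths.

\subsection{Tools}

The first result is a case of the two paths theorem.

\begin{lem}[\cite{Jung70,Seymour,Thomassen}]\label{TwoPaths}
Let $C$ be a 4-cycle in a finite 4-connected graph $H$. If $H$ has no cross on $C$, then $H$ has a plane drawing in which $C$ bounds a face.
\end{lem}

A set of functions $X\to\{0,1\}$ \emph{shatters} $D\subseteq X$ if every function $D\to\{0,1\}$ is the restriction of one of them.

\begin{lem}[\cite{Sauer,Shelah}]\label{SS}
Let $X$ be finite and $0<\delta\leq 1$. A set of functions $X\to\{0,1\}$ that shatters no set of size at least $\delta|X|$ has at most $(e/\delta)^{\delta|X|}$ members.
\end{lem}

Given a linear order of the vertices of a graph, $w$ is \emph{weakly $r$-reachable} from $u$ if $w$ is the least vertex on some $uw$-path of length at most $r$ (possibly 0). The next lemma combines the bound on admissibility of Grohe et al.~\cite{GKRSS} with Dvo\v{r}\'ak's bound~\cite{Dvorak} on weak colouring numbers in terms of admissibility.

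\begin{lem}[\cite{Dvorak,GKRSS}]\label{Wcol}
There is a constant $c$ such that, for each $r\in\NN$, every finite graph $G$ has a vertex order in which at most $(r+\nabla_r(G)+1)^{cr}$ vertices are weakly $r$-reachable from each vertex.
\end{lem}

\section{Forcing a Shallow Minor}\label{SecShallow}

We now prove Theorems~\ref{Shallow} and~\ref{Finite}. Section~\ref{SecFill} describes many ways to fill a 4-cycle, any two of which yield a short cross. Section~\ref{SecRoute} finds a complete minor of linear order in a grid with a positive density of crosses or of duplicated vertices. Section~\ref{SecAlign} shows how to make many embeddings of a grid overlap consistently. In Section~\ref{SecProof} we show that such embeddings provide either many crosses or many duplicated vertices.

Throughout, $\delta:=2^{-11}$, and for a given $t$ we let $k$ be the power of 2 with
\[2^{18}t\leq k<2^{19}t.\]

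\subsection{Fillings}\label{SecFill}

The vertices of the icosahedron can be partitioned into three sets, each spanning two faces with a common edge. For example, take each of two opposite poles together with three suitable consecutive neighbours, and then the remaining four vertices. Let $\Pi$ be obtained by deleting the three common edges. So $\Pi$ has three pairwise vertex-disjoint faces of length 4, called \emph{holes}, and its other faces are triangles.

The graph $\Pi$ is 4-connected. Otherwise some simple closed curve meets $\Pi$ only in a set $Z$ of at most three vertices, and has vertices on both sides. Any two faces visited by this curve share a vertex, so it visits at most one hole. Hence $Z$ separates the icosahedron with at most one edge deleted, which is impossible since the icosahedron is 5-connected.

Every vertex of $\Pi$ lies on a triangular face. Since the complement of the three closed holes in the sphere is connected, any two triangular faces are linked by a sequence of triangular faces in which consecutive ones share an edge.

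A \emph{$0$-filling} of a 4-cycle $C$ consists of $C$ and one of its two diagonals. For $h\geq1$, an \emph{$h$-filling} is obtained by identifying $C$ with one hole of a copy of $\Pi$, in a fixed way, and giving each of the other two holes an $(h-1)$-filling. Vertices not on $C$ are \emph{inner}. With $m:=2^h$, there are $2^m$ different $h$-fillings, all with the same $8(m-1)$ inner vertices. Each can be drawn in a disc bounded by $C$. Inner vertices have degree at most 8, and each vertex of $C$ is incident with at most three edges not in $C$.

\begin{lem}\label{Cross}
Let $\phi$ and $\psi$ be embeddings in $U$ of two different $h$-fillings of $C$, and assume they agree on $C$. Then $U$ has a cross on $\phi(C)$ with at most $8h+8$ internal vertices. Each of these is the image of an inner vertex under $\phi$ or $\psi$, and all but at most eight are images of inner vertices under $\phi$.
\end{lem}

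\begin{proof}
We use induction on $h$. For $h=0$ take the two diagonals. Let $h\geq1$, and let $\Pi$ be the copy containing $C$.

Suppose that $\phi$ and $\psi$ differ on $\Pi$. The graph $H:=\phi(\Pi)\cup\psi(\Pi)$ is 4-connected, being the union of two 4-connected graphs with at least four common vertices. Any cross on $\phi(C)$ in $H$ is as required, so assume there is none. By Lemma~\ref{TwoPaths}, $H$ has a plane drawing in which $\phi(C)$ bounds a face. By 4-connectivity, every triangle of $H$ bounds a face. So each edge of $H$ is in at most two triangles, and each edge of $\phi(C)$ is in at most one. Hence $\phi$ and $\psi$ agree on each triangular face of $\Pi$ that has an edge in $C$. Also, if they agree on one triangular face, then they agree on every triangular face sharing an edge with it. Thus they agree on $\Pi$, a contradiction.

Now suppose that $\phi$ and $\psi$ agree on $\Pi$. The fillings differ in some hole $C'\neq C$ of $\Pi$. By induction there is a cross on $\phi(C')$, and its internal vertices avoid $\phi(\Pi)=\psi(\Pi)$. By Menger's Theorem, $\Pi$ has four disjoint paths from $C$ to $C'$. Join their images in the required pairing, using $\phi(C')$ or the cross on it. This adds at most eight internal vertices, all of which are images of inner vertices under $\phi$.
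\end{proof}

\subsection{Routing in Marked Grids}\label{SecRoute}

Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT} showed that $s^4$ marked vertices in the central part of a grid give an $s\times s$ grid minor with a mark in every branch set. For dense sets of marks we need a minor of linear side length. The contraction step below is suggested by Matou\v{s}ek's proof~\cite{Matousek} of a theorem of Preiss on Lipschitz maps.

\begin{lem}\label{Marked}
Let $s\geq2$, and mark more than $(s-1)(a+b)$ vertices of a grid with $a$ rows and $b$ columns. Then there is a model of the $s\times s$ grid in which every branch set contains a marked vertex, and every branch set representing a vertex of the first column meets the first column.
\end{lem}

\begin{proof}
We use induction on $a$. There are at most $ab$ marks, so $a\geq s$. A \emph{seam} consists of one vertex $(x,y(x))$ from each column $x$, where $|y(x+1)-y(x)|\leq1$ for all $x<b$.

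Suppose some seam has at most $s-1$ marked vertices. In each column $x$, contract the edge between rows $z(x)$ and $z(x)+1$, where $z(x):=\min\{y(x),a-1\}$. Mark the new vertex if either end was marked. The $j$-th vertex of column $x$ now represents the set of rows $\{j\}$, $\{j,j+1\}$ or $\{j+1\}$, according as $j<z(x)$, $j=z(x)$ or $j>z(x)$. For consecutive columns these sets intersect. So the new graph has a spanning grid with $a-1$ rows and $b$ columns. At most $s-1$ marks were lost, and induction applies.

Now assume that every seam has at least $s$ marked vertices. Put $e_0(y):=0$ for each row $y$. For $j\in[s]$, let $e_j(y)$ be the first column after
\[\max\{e_{j-1}(y'):y'\in[a],\ |y'-y|\leq1\}\]
in which row $y$ has a mark. Suppose that some $e_j(y)$ does not exist, with $j$ minimum. Put $y_j:=y$, and for $i=j,\dots,1$ let $y_{i-1}$ attain the maximum in the definition of $e_i(y_i)$. Consider the seam that uses row $y_i$ in columns $e_{i-1}(y_{i-1})+1,\dots,e_i(y_i)$ for each $i\in[j-1]$, and row $y_j$ in all later columns. It has exactly $j-1<s$ marked vertices, a contradiction.

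For $y,j\in[s]$, take as a branch set the part of row $y$ in columns $e_{j-1}(y)+1,\dots,e_j(y)$. It contains a mark. Consecutive branch sets in a row are adjacent. The $j$-th branch sets in rows $y$ and $y+1$ are adjacent, since both meet column $1+\max\{e_{j-1}(y),e_{j-1}(y+1)\}$.
\end{proof}

Let $Q$ be the $k\times k$ grid. If $D$ is a set of faces of $Q$, let $Q^D$ be obtained by adding both diagonals to each face in $D$. If $D$ is a set of vertices, let $Q^D$ be obtained by \emph{duplicating} each $v\in D$ in turn; that is, by adding a new vertex, the \emph{copy} of $v$, with the same neighbours as $v$.

\begin{lem}\label{Route}
Let $D$ be a set of at least $\delta k^2$ vertices of $Q$, or of at least $\delta k^2$ faces of $Q$. Then $Q^D$ has a model of $K_t$ in which every branch set has at most $2k^2/t$ vertices and contains a vertex of the first column of $Q$.
\end{lem}

\begin{proof}
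Represent a face by its lower left corner, and a vertex by itself. A \emph{block} is a $9\times9$ subgrid. All but at most $16k$ vertices of $Q$ are centres of blocks. Consider the 81 residue classes of centres modulo 9. One of them gives a rectangular array of disjoint blocks in which at least $(\delta k^2-16k)/81$ centres represent members of $D$. Mark these blocks. The array has at most $k/9$ rows and at most $k/9$ columns, and
\[(\delta k^2-16k)/81\geq(128t-16)k/81>(2t+1)\cdot 2k/9.\]
Apply Lemma~\ref{Marked} to the array with $s=2t+2$. Let $W_{ij}$, for $0\leq i,j\leq2t+1$, be the subgraph of $Q$ induced by the blocks in the branch set of row $i$ and column $j$. For every edge of the $s\times s$ grid, choose an edge of $Q$ between the corresponding subgraphs that joins the midpoints of two facing sides of blocks. Call its ends \emph{ports}. For $i,j\in[2t]$, the graph $W:=W_{ij}$ has four distinct ports, which we name west, east, north and south after the neighbouring branch sets.

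Choose a marked block in $W$. Let $A$ consist of the four neighbours of its centre in the vertex case, and of the four corners of the represented face in the face case. We claim that $W$ has four disjoint paths from $A$ to the ports. A \emph{stub} is a horizontal or vertical 4-vertex path within a block. The vertices of $A$ lie on four disjoint stubs, and so do the ports. Let $Z\subseteq V(W)$ with $|Z|\leq3$. Those rows and columns of individual blocks of $W$ that avoid $Z$ all lie in one component of $W-Z$, and every stub avoiding $Z$ meets one of them. So this component contains a port and a vertex of $A$. The claim follows from Menger's Theorem.

In the vertex case these four paths avoid the centre, and we join them in pairs through the centre and its copy. In the face case $A$ is a clique of $Q^D$, and we join them in pairs by edges. Either way, any pairing is available. We obtain a west--east path $R_{ij}$ and a north--south path $C_{ij}$ that are disjoint and adjacent.

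For $i\in[2t]$, let $X_i$ consist of $W_{i0}$, all the paths $R_{ij}$ and $C_{ji}$ with $j\in[2t]$, and a horizontal path to the first column of $Q$ from a block of $W_{i0}$ in the first column of the array. These sets are disjoint. Each induces a connected subgraph since $R_{ii}$ and $C_{ii}$ are adjacent, and $X_i$ is adjacent to $X_j$ since $R_{ij}$ and $C_{ij}$ are adjacent. As $Q^D$ has at most $2k^2$ vertices, the $t$ smallest of these $2t$ sets are as required.
\end{proof}

\subsection{Alignment Lemma}\label{SecAlign}

Let $\Gamma_N$ be the grid with $k$ rows and $Nk$ columns. Divide it from left to right into $k\times k$ grids $Q_1,\dots,Q_N$, called \emph{boxes}. A family of embeddings of $\Gamma_N$ in $U$ (with repetitions allowed) is \emph{aligned} if, for all members $\phi,\psi$ and all vertices $v,w$ in the same box or in consecutive boxes,
\[\phi(v)=\psi(w)\quad\text{implies}\quad v=w.\]
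A number $\lambda\geq0$ is \emph{admissible} for $U$ and $k$ if, for every $N$, every finite family $\FF$ of embeddings of $\Gamma_N$ in $U$ has an aligned subfamily of size at least $2^{-\lambda Nk^2}|\FF|$.

\begin{lem}[Alignment Lemma]\label{Align}
The number $\log(2k^2)$ is admissible for every graph $U$. If $U$ has polynomial expansion, then some number depending only on $U$ is admissible for all $k$.
\end{lem}

\begin{proof}
Let $\FF$ be given, and let $U'$ be the finite union of the images of its members. The \emph{address} of $v\in V(Q_i)$ consists of its position within $Q_i$ and the parity of $i$. We assign addresses to the vertices of $U'$ at random, and retain those $\phi\in\FF$ for which $\phi(v)$ has the address of $v$ for all $v$. The retained family is aligned. So it suffices to retain each $\phi$ with probability at least $2^{-\lambda Nk^2}$. Independent uniform addresses achieve this with $\lambda=\log(2k^2)$.

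Now let $U$ have polynomial expansion, and write $k=2^J$. For $j\in[J]$, apply Lemma~\ref{Wcol} to $U'$ with $r=2^{j+1}$. We obtain an order $\prec_j$ in which the set $W_j(u)$ of vertices weakly $r$-reachable from any vertex $u$ has size at most $w_j$. Here $w_j$ depends only on $U$ and $j$, and $\log w_j=O(j2^j)$.

Each vertex $u$ of $U'$ makes the following uniform and independent choices: a parity $\epsilon(u)$, and for each $j\in[J]$ a pointer $p_j(u)\in W_j(u)$ and a quadrant $q_j(u)\in[4]$. To find the address of $u$, put $u_0:=u$ and $u_j:=p_j(u_{j-1})$. The parity is $\epsilon(u_J)$. The position is reached by starting with a whole box and passing successively to its quadrants $q_J(u_{J-1}),\dots,q_1(u_0)$.

Fix $\phi\in\FF$. Repeatedly quartering the boxes gives \emph{squares} of side $2^j$ for $0\leq j\leq J$. For a square $B$ of side $2^j$, let $\mu(B)$ be the $\prec_j$-least vertex of $\phi(B)$, or its only vertex if $j=0$. Suppose $B'$ is a quadrant of $B$. Since $B$ has diameter less than $2^{j+1}$, we have $\mu(B)\in W_j(\mu(B'))$. So with probability at least $1/(4w_j)$, both $p_j(\mu(B'))=\mu(B)$ and $q_j(\mu(B'))$ names the quadrant $B'$.

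For fixed $j$, the $4^{1-j}Nk^2$ vertices $\mu(B')$ are distinct. Hence all these events, over all $j$, are independent. If they all occur, and $\epsilon(\mu(Q_i))$ is the parity of $i$ for each $i$, then $\phi$ is retained. Therefore
\[\lambda:=1+\sum_{j\geq1}4^{1-j}\log(4w_j)\]
is admissible. The series converges since $\log w_j=O(j2^j)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Shallow} and~\ref{Finite}}\label{SecProof}

Fix $h$. A \emph{pattern} $x$ assigns an $h$-filling to each face of each box of $\Gamma_N$. Let $G_x$ be the resulting supergraph of $\Gamma_N$. It is planar, has maximum degree at most 16, and has at most $2^{h+3}Nk^2$ vertices.

\begin{lem}\label{Main}
Let $\lambda$ be admissible for $U$ and $k$, let $m:=2^h\geq5\lambda+15$, and let $N\geq2$. Suppose that, for a proportion at least $2^{-Nk^2}$ of all patterns $x$, we are given an embedding of $G_x$ in $U$, and that these embeddings agree on the first column of $\Gamma_N$. Then $U$ has a model of $K_t$ of depth $O((h+1)t)$, where the implied constant is absolute.
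\end{lem}

\begin{proof}
Pass to a subfamily whose restrictions to $\Gamma_N$ are aligned, and which accounts for a proportion at least $2^{-(\lambda+1)Nk^2}$ of all patterns. Call a vertex of $\Gamma_N$ \emph{pinned} if all members of the current family agree on it.

\emph{Step 1: pinning a vertex in every row of every box.}
Each row of $Q_1$ has a pinned vertex. Suppose the same is true of $Q_{i-1}$, and let $R$ be a row of $Q_i$.

First assume that there are members $\phi_1,\dots,\phi_t$ with $\phi_1(R),\dots,\phi_t(R)$ pairwise disjoint. By symmetry, there are at least $t$ rows above $R$. For $s\in[t]$, let $P_s$ start at a pinned vertex of $Q_{i-1}$ in the $s$-th row above $R$, run right to the $s$-th column of $Q_i$, and then run down to the row just above $R$. These paths are disjoint. By alignment, the subgraphs
\[Y_s:=\phi_s(R)\cup\phi_1(P_s)\cup\dots\cup\phi_t(P_s)\qquad(s\in[t])\]
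are disjoint. Since $P_s$ starts at a pinned vertex and ends next to $R$, each $V(Y_s)$ induces a connected subgraph of radius at most $3k$. Also, $Y_s$ is adjacent to $Y_j$ since $\phi_j(P_s)$ is adjacent to $\phi_j(R)$. This is the required model.

So we may assume that a maximal collection of disjoint images of $R$ has fewer than $t$ members. Its union has fewer than $tk$ vertices and meets every image of $R$. Hence some vertex $u$ lies in $\phi(R)$ for a proportion at least $1/(tk)\geq2^{-k}$ of the members $\phi$. Keep only these members. By alignment they all map the same vertex of $R$ to $u$, so this vertex is now pinned.

Treat all rows of all boxes in this way, from left to right. At least a proportion $2^{-(\lambda+2)Nk^2}$ of the patterns survive. The set of surviving patterns lies in the product of its projections to the boxes. So for some $i\geq2$, a proportion at least $2^{-(2\lambda+4)k^2}$ of the patterns on $Q:=Q_i$ occur. Let $\FF$ consist of one surviving embedding for each of these patterns on $Q$. The box $Q$ has $f:=(k-1)^2\geq0.8k^2$ faces, and
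\begin{equation}\label{Size}
|\FF|\geq2^{mf-(2\lambda+4)k^2}.
\end{equation}
For $\chi\colon V(U)\to\{0,1\}$, let $\FF_\chi$ be the set of restrictions to $V(Q)$ of the functions $\chi\circ\phi$ with $\phi\in\FF$.

\emph{Step 2: duplicated vertices.}
Suppose some $\FF_\chi$ shatters a set $D$ with $|D|\geq\delta k^2$. Let $\Gamma'$ be obtained from the grid induced by $Q_{i-1}\cup Q$ by duplicating the vertices in $D$. Take the model given by Lemma~\ref{Route}, and extend each branch set to the left along a row until it reaches a pinned vertex of $Q_{i-1}$. We obtain a model $X_1,\dots,X_t$ of $K_t$ in $\Gamma'$, where $X_s$ has at most $2k^2/t+k$ vertices and contains a pinned vertex $p_s$ of $Q_{i-1}$. Let $u_s$ be the common image of $p_s$.

For $\phi\in\FF$ and $v\in V(Q_{i-1}\cup Q)$, define $\pi(\phi(v))$ to be the copy of $v$ if $v\in D$ and $\chi(\phi(v))=1$, and to be $v$ otherwise. By alignment, $\pi$ is well defined. Let $P$ be a path in $\Gamma'$ that does not contain both a vertex and its copy. Since $D$ is shattered, a suitable member of $\FF$ gives a path in $U$ that $\pi$ maps vertex by vertex to $P$. Call it a \emph{lift} of $P$.

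For $s<s'$, choose a shortest $p_sp_{s'}$-path in $\Gamma'$ consisting of vertices of $X_s$ followed by vertices of $X_{s'}$. This path is induced and its ends are not duplicated, so it does not contain both a vertex and its copy. Take a lift; its ends are $u_s$ and $u_{s'}$. Let $Y_s$ be the union, over all these lifts, of the parts that $\pi$ maps into $X_s$. Then $Y_s$ is a union of paths of length at most $2k^2/t+k=O(t)$ starting at $u_s$. The subgraphs $Y_s$ are pairwise adjacent, and they are disjoint since their images under $\pi$ are. This is the required model.

\emph{Step 3: crosses.}
We may now assume, by Lemma~\ref{SS}, that $|\FF_\chi|\leq(e/\delta)^{\delta k^2}\leq2^{k^2/100}$ for every $\chi$. Choose $\phi,\psi\in\FF$ and the values of $\chi$ independently and uniformly at random. Let $d$ be the number of vertices of $Q$ on which $\phi$ and $\psi$ differ. By alignment, the sets $\{\phi(v),\psi(v)\}$ with $v\in V(Q)$ are pairwise disjoint. Hence
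\[\mathbb E(2^{-d})=\mathbb P(\chi\circ\phi=\chi\circ\psi\text{ on }Q)\geq2^{-k^2/100},\]
where the inequality follows from Cauchy--Schwarz for each fixed $\chi$. Thus
\[\mathbb P(d\leq k^2/50)\geq2^{-k^2/100}-2^{-k^2/50}>2^{-k^2}.\]
By \eqref{Size}, the probability that the patterns of $\phi$ and $\psi$ agree on at least half the faces of $Q$ is at most
\[2^f\,2^{mf/2}/|\FF|\leq2^{(1-0.4m+2\lambda+4)k^2}\leq2^{-k^2}.\]
So we can fix $\phi$ and $\psi$ with $d\leq k^2/50$ whose patterns differ on at least $0.4k^2$ faces of $Q$.

From these faces discard the at most $4d$ that have a corner where $\phi$ and $\psi$ differ. For each remaining face take the cross given by Lemma~\ref{Cross}. Suppose an internal vertex of the cross for a face $F$ equals $\phi(v)$ with $v\in V(Q)$. Then it is the $\psi$-image of an inner vertex of $F$, so $\phi(v)\neq\psi(v)$ and $v$ determines $F$. Discard these at most $d$ faces as well. At least $0.3k^2$ faces remain.

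Draw an arc from a remaining face $F$ to another one $F'$ if the cross for $F$ contains the $\phi$-image of an inner vertex of $F'$. By Lemma~\ref{Cross}, every out-degree is at most 8, so the underlying graph is 17-colourable. Let $D$ be a largest colour class; then $|D|\geq\delta k^2$. Since $\phi$ and $\psi$ are injective, two faces whose crosses share an internal vertex are joined by an arc. So $\phi(Q)$ and the crosses for $D$ form a subdivision of $Q^D$ in which each edge becomes a path of length at most $8h+9$. By Lemma~\ref{Route}, $U$ has a model of $K_t$ of depth at most $(8h+9)\cdot2k^2/t=O((h+1)t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Shallow}]
Take $\lambda$ from Lemma~\ref{Align}, and let $h$ be minimum with $2^h\geq5\lambda+15$. Let $\Omega$ be the space of patterns on infinitely many boxes $Q_1,Q_2,\dots$, with the product topology and the uniform product measure. For each map $\sigma$ from the first column to $V(U)$, let $\Omega_\sigma$ be the set of $x\in\Omega$ such that $G_x$ has an embedding extending $\sigma$. These countably many sets cover $\Omega$, so the closure of some $\Omega_\sigma$ has measure $p>0$. This set and its closure have the same restrictions to the first $N$ boxes. So for every $N$, a proportion at least $p$ of the patterns on $\Gamma_N$ have an embedding extending $\sigma$.

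Choose $N\geq2$ with $2^{-Nk^2}\leq p$ and apply Lemma~\ref{Main}. If $U$ has polynomial expansion, then $h$ is independent of $t$, which gives (a). In general $h=O(\log\log t)$, which gives (b). Finally, if $U$ had sublinear expansion, then (a) would give $\nabla_r(U)=\Omega(r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Finite}]
Let $U$ be the given graph. Take $\lambda:=\log(2k^2)$, and let $h$ be minimum with $2^h\geq5\lambda+15$, so $2^h=O(\log t)$. Put $N:=\lfloor n/(2^{h+3}k^2)\rfloor$, which is at least 2 if $c$ is small enough. Then $U$ contains $G_x$ for every pattern $x$ on $\Gamma_N$. For a proportion at least $|V(U)|^{-k}$ of the patterns, the embeddings agree on the first column. Since $U$ has no $K_t$ minor, Lemma~\ref{Main} gives $|V(U)|>2^{Nk}=2^{\Omega(n/(t\log t))}$.
\end{proof}

\section{Forcing a Subdivision}

This section proves Theorem~\ref{Subdiv}. Section~\ref{SecClusters} finds large sets of vertices that are pairwise infinitely connected, Section~\ref{SecBuild} uses them to build the subdivisions, and Section~\ref{SecThree} gives the example with three vertices of infinite degree.

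\subsection{Clusters}\label{SecClusters}

Let $U$ contain a subdivision of every planar graph. Distinct vertices $u,v$ of $U$ are \emph{inseparable} if there are infinitely many internally disjoint $uv$-paths. Otherwise, fix a finite set $S(u,v)\subseteq V(U)\setminus\{u,v\}$ that meets every $uv$-path of length at least 2. A \emph{cluster} is a set of pairwise inseparable vertices. From an infinite cluster one greedily builds a subdivision of $K_{\aleph_0}$, and hence of every graph. So assume that all clusters are finite.

We define a planar graph that depends on $U$. Like the one in the proof of the second part of Theorem~\ref{Old} in \cite{HMSTW}, it is a rapidly branching tree with its levels joined up. The degrees are chosen by diagonalisation, as in de Bruijn's argument for locally finite graphs (see \cite{Rado}).

Choose finite sets $X_0\subseteq X_1\subseteq\cdots$ with union $V(U)$ such that $S(u,v)\subseteq X_{i+1}$ whenever $u,v\in X_i$ and $S(u,v)$ is defined. Let $T$ be a rooted plane tree in which each vertex at level $\ell\geq0$ has
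\[n_\ell:=|X_{2\ell}|+\ell+2\]
children. Obtain $G$ from $T$ by adding a path through each level from left to right, a vertex $a$ adjacent to the first vertex of every level, and a vertex $b$ adjacent to the last vertex of every level.

The graph $G$ is planar, and remains so if each edge is replaced by infinitely many paths of length 2. Since $U$ contains a subdivision of the latter graph, we may assume that $V(G)\subseteq V(U)$ and that each edge of $G$ is represented by infinitely many paths of length at least 2 in $U$. The interiors of all these paths are disjoint from each other and from $V(G)$.

\begin{lem}\label{Clusters}
The set $V(T)$ includes arbitrarily large clusters.
\end{lem}

\begin{proof}
Suppose it includes no cluster of size $t$. We claim that if $X_i$ contains $t$ vertices of $T$ of level at least $\ell$, then $X_{i+1}$ contains $n_\ell$ vertices of $T$ of level at least $\ell+1$.

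Two of the $t$ vertices, say $u$ and $v$, are not inseparable. Suppose each has a child whose subtree avoids $S(u,v)$. Going down these subtrees and along a sufficiently deep level, we find a $uv$-path in $G$ avoiding $S(u,v)$. Each of its edges has a representing path that avoids $S(u,v)$, which is a contradiction. So $S(u,v)$ meets the subtrees of all children of $u$, or of all children of $v$. This proves the claim.

Choose $i$ so that $X_i$ contains $t$ vertices of level at least $t$. Since $n_\ell\geq t$ for $\ell\geq t$, induction gives $|X_{i+j+1}|\geq n_{t+j}>|X_{2t+2j}|$ for all $j\geq0$. This fails for $j=i$.
\end{proof}

\begin{lem}\label{Plus}
$U$ contains a subdivision of a spanning supergraph $G^+$ of $G$ in which $V(T)$ includes arbitrarily large cliques.
\end{lem}

\begin{proof}
Choose one representing path for each edge of $G$, giving a subdivision $\widetilde G\subseteq U$. For finite $Z\subseteq V(U)$, one component $C(Z)$ of $U-Z$ contains all but finitely many vertices of $\widetilde G-\{a,b\}$. Call a vertex $u$ \emph{dominating} if $u\in C(Z)$ for every finite $Z$ with $u\notin Z$.

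Let $u,v$ be distinct dominating vertices, and let $S$ be a finite set avoiding both. Then $u\in C(S\cup\{v\})$ and $v\in C(S\cup\{u\})$. These components intersect, so $U-S$ has a $uv$-path of length at least 2. Thus the dominating vertices form a cluster, and there are only finitely many of them.

Now let $u,v$ be inseparable with $u$ not dominating. Choose a finite set $Z$ with $u\notin Z$ and $u\notin C(Z)$. Among infinitely many internally disjoint $uv$-paths, all but finitely many have their interior disjoint from $Z$, and hence from $C(Z)$. So all but finitely many have their interior disjoint from $\widetilde G$. Let $G^+$ be obtained from $G$ by joining every inseparable pair of non-dominating vertices of $T$. Internally disjoint paths for the new edges can be chosen one at a time. The result now follows from Lemma~\ref{Clusters}.
\end{proof}

\subsection{Building the Subdivision}\label{SecBuild}

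The next lemma completes the proof of the first assertion of Theorem~\ref{Subdiv}.

\begin{lem}
$G^+$ contains a subdivision of every graph $H$ with at most two vertices of infinite degree.
\end{lem}

\begin{proof}
By adding isolated vertices and subdividing an edge if necessary, we may assume that $V(H)=\{a,b,h_1,h_2,\dots\}$, where $a$ and $b$ are non-adjacent and each $h_i$ has finite degree. The vertices $a,b$ of $G^+$ will represent $a,b$.

All levels of $T$ are finite. So we can choose cliques $L_j\subseteq V(T)$ of size $j$, neighbours $a_j$ of $a$, and neighbours $b_j$ of $b$, such that $L_j$ lies at levels at least $j$, and each of $L_1,\{a_1\},\{b_1\},L_2,\dots$ lies strictly below its predecessor. Call the chosen vertices \emph{special}. Level $\ell$ has at most $\ell$ special vertices, so every vertex of $T$ has a non-special child. Hence each special vertex $z$ starts a downward ray $R_z$ in $T$ with no other special vertex. If two downward rays meet, then one contains the start of the other. So the rays $R_z$ are disjoint, and they are linearly ordered from left to right.

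We construct finite subgraphs $F_0\subseteq F_1\subseteq\cdots$ of $G^+$, where $V(F_0)=\{a,b\}$. The graph $F_i$ consists of a subdivision of $H[\{a,b,h_1,\dots,h_i\}]$ and, for each edge $h_jh_{j'}$ with $j\leq i<j'$, a pendant path starting at the branch vertex of $h_j$. Each pendant path ends at its own special vertex $z$, and $R_z$ meets $F_i$ only in $z$. These rays are \emph{active}.

Suppose $F_i$ is given, and put $h:=h_{i+1}$. If $ah\in E(H)$, add a pendant edge $aa_j$ with $a_j$ below everything used so far, and make its ray active. Do the same for $b$. Let $p$ be the number of active rays, and let $q$ be the number of later neighbours of $h$. Choose $L_j$ below everything used so far, and so large that we can select $2p+q+1$ of its rays with no active ray between any two of them.

Say $p'$ active rays lie to the left of the selected rays. Match them with the $p'$ leftmost selected rays, in nested pairs. Similarly match the other active rays with the $p-p'$ rightmost selected rays. Treat the pairs on each side from the innermost outwards: follow both rays down to a level below everything used so far, and join them along that level. The resulting paths are disjoint. They extend the $p$ pendant paths to distinct vertices of $L_j$, and they avoid the middle $p+q+1$ selected rays.

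Let the start of one middle ray be the branch vertex of $h$. We finish using edges of the clique $L_j$. Join this branch vertex to the end of each pendant path that represents an edge to $h$. Extend each other pendant path to the start of its own middle ray. Finally, join the branch vertex to the starts of $q$ further middle rays. This defines $F_{i+1}$, and $\bigcup_iF_i$ is a subdivision of $H$.
\end{proof}

\subsection{Three Vertices of Infinite Degree}\label{SecThree}

Let $H_3$ consist of a ray and three further vertices, each adjacent to every vertex of the ray.

\begin{lem}
Some graph $U^*$ contains every planar graph but no subdivision of $H_3$.
\end{lem}

\begin{proof}
It suffices to contain each connected planar graph $G$ with $V(G)\subseteq\NN$. By a theorem of Jung~\cite{Jung69}, $G$ has a \emph{normal} spanning tree $T$: a rooted spanning tree in which the ends of every edge of $G$ are comparable. Let $T_v$ be the subtree rooted at $v$. Then $N_G(T_v)$ consists of proper ancestors of $v$.

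For any three vertices, the vertices $y$ for which $N_G(T_y)$ contains all three have bounded depth. Otherwise we could choose three finite subtrees, each deeper than the last and each adjacent to all three vertices, giving a $K_{3,3}$ minor. So for each $v$ there is an integer $d(v)$ such that, for every descendant $y$ of $v$ of depth at least $d(v)$, the set $N_G(T_y)$ contains at most two proper ancestors of $v$.

The \emph{label} of $v$ is $(v,A(v),B(v),d(v))$, where $A(v)$ is the set of depths of the ancestors adjacent to $v$, and $B(v)$ is the set of depths of the vertices in $N_G(T_v)$. The \emph{code} of $v$ is the sequence of labels on the path from the root to $v$. A code inherits the depth and the values of $A,B,d$ from its last term. Let $V(U^*)$ be the countable set of all codes arising from all choices of $G$, $T$ and $d$. Join each code $y$ to its prefixes whose depths lie in $A(y)$. Mapping vertices to their codes embeds $G$ in $U^*$.

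Let $E_y$ be the set of codes that have $y$ as a prefix, including $y$. By the definition of $B$, every vertex in $N_{U^*}(E_y)$ is a proper prefix of $y$ with depth in $B(y)$.

Suppose $U^*$ contains a subdivision of $H_3$, with ray $R$ and vertices $x_1,x_2,x_3$ of infinite degree. Adjacent codes are comparable, so every connected subgraph of $U^*$ has a vertex that is a prefix of all its vertices. Applying this to the tails of $R$ gives a chain of codes $y$ of unbounded depth such that each $E_y$ contains a tail of $R$. In this chain choose $x$ deeper than $x_1,x_2,x_3$, and then an extension $y$ of $x$ of depth at least $d(x)$. No finite set avoiding $x_i$ separates $x_i$ from a tail of $R$, so $x_1,x_2,x_3\in N_{U^*}(E_y)$. Thus $B(y)$ contains three numbers less than the depth of $x$. This contradicts the choice of $d(x)$ in a planar graph that gives rise to $y$.
\end{proof}

\section{Separators without an Infinite Complete Graph Subdivision}

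We deduce Theorem~\ref{Sep} from a general lemma. Its proof combines cutting along layers, as in Lipton and Tarjan~\cite{LT79}, with moving a separator towards the large component, as in Alon, Seymour and Thomas~\cite{AST}.

\begin{lem}\label{TreeSep}
Let $G$ be an $n$-vertex graph with a vertex-partition $(A_x)$ indexed by the nodes of a rooted tree, where parts may be empty. Let $D_x$ be the union of the parts indexed by $x$ and its descendants. Suppose that $p,q\in\NN$ and:
\begin{enumerate}[(i)]
\item the ends of each edge lie in parts with equal or comparable indices;
\item for each $x$, the set $M(x)$ of proper ancestors $z$ of $x$ such that $A_z$ has a neighbour in $D_x$ has size at most $p$;
\item for each $x$, some function $g_x\colon D_x\to\mathbb Z$ changes by at most 1 along each edge of $G[D_x]$, and takes each value at most $q$ times on $A_x$.
\end{enumerate}
Then there is a set $S$ of at most $2(p+1)\sqrt{qn}$ vertices such that each component of $G-S$ has at most $n/2$ vertices.
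\end{lem}

\begin{proof}
Put $\ell:=\lceil\sqrt{n/q}\,\rceil$. For each $x$, choose a residue class modulo $\ell$ whose preimage $Y_x$ under $g_x$ has size at most $n/\ell$. If $C$ is a connected subgraph of $G[D_x]-Y_x$, then $g_x(V(C))$ lies in the interval $I$ of $\ell-1$ integers between two consecutive members of this class. Define
\[Z_x(C):=Y_x\cup\{v\in A_x:g_x(v)\in I\}.\]
This set has size at most $n/\ell+q(\ell-1)\leq2\sqrt{qn}$. It contains every vertex of $A_x$ that is in $C$ or adjacent to $C$.

Call a subgraph \emph{large} if it has more than $n/2$ vertices. Call a node $x$ \emph{heavy} if $G[D_x]-\bigcup_{z\in M(x)}Y_z$ has a large component. If the root is not heavy, take $S:=\emptyset$. Otherwise let $x$ be a deepest heavy node, which exists since only finitely many sets $D_x$ are non-empty. Let $C$ be its large component. Let $Z:=Z_x(C')$ if $C-Y_x$ has a large component $C'$, and $Z:=Y_x$ otherwise. Put
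\[S:=Z\cup\bigcup_{z\in M(x)}Z_z(C).\]
Then $|S|\leq2(p+1)\sqrt{qn}$ and $N_G(C)\subseteq S$.

Suppose $G-S$ has a large component $K$. It meets $C$, so it lies in $C$. Hence $C'$ exists and contains $K$, and so $K$ avoids $A_x$. By (i), $K$ lies in $G[D_y]$ for some child $y$ of $x$. Since $M(y)\subseteq M(x)\cup\{x\}$, it avoids $Y_z$ for every $z\in M(y)$. So $y$ is heavy, contrary to the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sep}]
We use the following features of the definition of $U_t$ in \cite[Section~6.2]{HMSTW}. The graph is obtained from a properly $(t-1)$-coloured rooted tree by replacing each node $x$ by a finite set $A_x$. Distinct sets $A_z$ and $A_y$ are adjacent only if one node, say $z$, is an ancestor of the other, and no other node of the $zy$-path has the colour of $z$. If $x$ has depth $d$, then each $v\in A_x$ has integer coordinates $v_0,\dots,v_d$, and at most $t-2$ vertices of $A_x$ share a value of $v_d$. The ends of an edge differ by at most 1 in each of these coordinates that they both possess.

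Thus (i) holds. If $z\in M(x)$, then $z$ is the last node of its colour on the path from the root to $x$. Since $z\neq x$, (ii) holds with $p=t-2$. Taking $g_x(v):=v_d$, where $d$ is the depth of $x$, gives (iii) with $q=t-2$. These properties pass to subgraphs, so Lemma~\ref{TreeSep} applies.
\end{proof}

\section{Final Remarks}

Three questions remain open.

\textbf{A Uniform Linear Bound:}
We have not removed the factor $\log\log t$ from Theorem~\ref{Shallow}(b). Is there an absolute constant $c$ such that $K_t$ is a $(ct)$-shallow minor of every graph containing all planar graphs? The only loss comes from Lemma~\ref{Align}. Its proof gives a linear bound, with a constant depending on $U$, whenever $\sum_j2^{-j}\log\nabla_{2^j}(U)$ converges. So a graph needing superlinear depth would have nearly exponential expansion at infinitely many depths.

\textbf{Finite Graphs:}
Must a graph of polynomial order that contains all $n$-vertex planar graphs have a complete minor of order $\Omega(\sqrt n)$? Theorem~\ref{Finite} falls short of this by a factor of $\sqrt{\log n}$.

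\textbf{Unavoidable Subdivisions:}
Theorem~\ref{Subdiv} is sharp in terms of the number of vertices of infinite degree, but it does not list every unavoidable graph; for example, all planar graphs are unavoidable. Exactly which graphs occur as subdivisions in every graph that contains all planar graphs?

\end{document}
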